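\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\title[Pliability in families of Fano varieties]
{Every constructible function is the pliability of a family of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{definition}[theorem]{\sc Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{div}
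\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\begin{abstract}
We prove that the number of Mori fibrations birational to a member of a family
of Fano varieties can be any constructible function on the base with positive
integer values. In particular, the birationally rigid members can form any
constructible set. We also show that birational rigidity is not locally closed
in moduli in any dimension $n\ge 3$.
\end{abstract}

\maketitle

\section{Introduction.}

How can the set of Mori fibrations birational to a Fano variety change when the
variety moves in a family? This is the subject of the present paper.

The ground field is $\CC$. A \emph{Mori fibration} is a contraction $U\to S$ of
a projective $\QQ$-factorial terminal variety with $\dim S<\dim U$, relative
Picard number $1$ and $-K_U$ relatively ample. By a \emph{Fano variety} we
always mean a Mori fibration over a point. A \emph{family} of Fano varieties is
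a flat projective morphism whose closed fibers are Fano varieties. Two Mori
fibrations are \emph{square equivalent} if some birational map between them
induces a birational map of the bases and an isomorphism of the generic fibers.
For Fano varieties this means that they are isomorphic.

\begin{definition}
The pliability of a Fano variety $X$ is the number of Mori fibrations
birational to $X$, up to square equivalence \cite{CM}. One calls $X$
birationally rigid if its pliability is $1$, and birationally superrigid if
every birational map from $X$ to a Mori fibration is an isomorphism.
\end{definition}

Corti conjectured that the rigid fibers of a family form an open set
(\cite{Co2}, conjecture 1.4). Cheltsov and Grinenko \cite{CG} disproved this.
They showed that a general intersection of a quadric and a cubic in $\PP^5$
with one node has pliability $2$, and that its two models become isomorphic in
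the presence of a suitable symmetry.

More is known about superrigidity. It is a constructible condition by Shokurov
and Choi (\cite{SC}, corollary 7.8, together with \cite{Bi}). It is not open by
Cheltsov and Park \cite{CP}, and it is not locally closed in large odd
dimensions by Zhuang \cite{Zh}. In the examples of \cite{CP} and \cite{Zh},
however, superrigidity is destroyed by a birational involution, which gives no
second Mori fibration. In the example of \cite{CG} the pliability jumps only
from $1$ to $2$, and the rigid locus is still locally closed, as noted in
\cite{Zh}.

We show that the rigid locus can be any constructible set, and moreover that
any constructible function with positive integer values is the pliability
function of a family. These families have large dimension. We therefore also
give, in each dimension $n\ge3$, an explicit family whose rigid locus is not
locally closed. All the rigid fibers in our families are superrigid. The extra
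models disappear because they merge with the given one, and no symmetry is
involved.

Several ingredients are borrowed. Our birational maps are unprojections of the
kind used in \cite{CM}, \cite{CG} and \cite{Ok}. The idea of destroying a link
by degenerating its flopping contraction to a divisorial one underlies the
examples of \cite{CP} and \cite{Zh}. The estimates on double covers in section
\ref{double_sec} adapt arguments of Pukhlikov \cite{Pu1}.

\section{Main results.}
\label{main_sec}

All the examples come from the relation
\begin{equation}\label{basic}
uv=q_1q_2\cdots q_k .
\end{equation}
Adjoining a new variable $y_\sigma=q_\sigma/u$ gives one birational model for
each factor $q_\sigma$. When all the factors degenerate to powers of $q_1$,
only the first model survives. A second parameter removes the singularity at
which these maps are centered. Combining several relations (\ref{basic}) in one
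variety, we obtain the following.

\begin{theorem}\label{main_th}
Let $T$ be a quasi-projective variety and $p\colon T(\CC)\to\{1,2,3,\ldots\}$ a
constructible function. For every sufficiently large $n$ there is a family of
$n$-dimensional Fano varieties $X_t$, $t\in T$, such that:

\noindent(i) the pliability of $X_t$ equals $p(t)$ for every $t$, and all Mori
fibrations birational to $X_t$ are Fano varieties;

\noindent(ii) $X_t$ is birationally superrigid whenever $p(t)=1$.
\end{theorem}

\begin{corollary}\label{main_cor}
(i) For every constructible set $C\subset T$ there is a family of Fano
varieties over $T$ whose fibers are superrigid over $C$ and are not rigid over
$T\setminus C$.

\noindent(ii) For every $k\ge1$ there is a family of Fano varieties over
$\Aff^1$ such that $X_0$ is superrigid and all the other fibers have
pliability $k$.
\end{corollary}

By the result of Shokurov and Choi, part (i) holds for no other sets $C$.

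The examples in a given dimension depend on two parameters $\alpha,\beta$ and a
large integer $\nu$. For $n\ge4$, let $x=(x_1,\ldots,x_{n-1})$, and let
$h(x,u,q,v)$ be a general polynomial of degree $2n$, where $x_i,u,q,v$ have
weights $1,1,2,3$. Consider the double cover of $\PP^n_{x,y,u}$ given by
\begin{equation}\label{double_eq}
w^2=h\bigl(x,\,u,\,yu,\,y(yu+\beta x_1^2)\bigr)+\alpha\beta^\nu y^{2n}.
\end{equation}
For $n=3$, let $x_0,x_1,y,u,z,w$ be the coordinates on $\PP(1,1,2,2,2,3)$. Take
general binary quartics $f,f'$ in $x=(x_0,x_1)$ and a general polynomial
$c(x,z,u)$ of degree $6$, and consider the threefold
\begin{equation}\label{three_eq}
yu=z^2+f,\qquad w^2=y(z^2+f+\beta f')+c+\alpha\beta^\nu y^3 .
\end{equation}

\begin{theorem}\label{dim_th}
Let $n\ge3$. Over a Zariski neighborhood of the origin in
$\Aff^2_{\alpha,\beta}$, these equations define a family of $n$-dimensional
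Fano varieties. The fiber is birationally superrigid if $\alpha\ne0$ or
$\beta=0$, and has pliability $2$ otherwise. For $n\ge4$ every fiber is
factorial and has at most one singular point.
\end{theorem}

\begin{corollary}
Birational rigidity is not locally closed in moduli in any dimension $n\ge3$.
\end{corollary}

We use the method of maximal singularities. Write $A_X(F)$ for the log
discrepancy of a divisor $F$ over $X$. A \emph{mobile} linear system $\M$ on a
Fano variety $X$ is one of positive dimension without fixed components. Its
\emph{degree} is the number $\delta$ such that $\M\sim_\QQ-\delta K_X$. A
\emph{maximal singularity} of $\M$ is an exceptional divisor $F$ with
$$
A_X(F)-\tfrac1\delta\ord_F\M<1 .
$$
The following facts are standard.

\begin{itemize}
\item \emph{The Noether--Fano inequality} (\cite{Co1}, theorem 4.2, whose proof
works in all dimensions). On a Mori fibration $U\to S$ fix a very ample system
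$|-\mu K_U+B|$, where $B$ is the pull-back of an ample divisor on $S$. If its
transform under a birational map $X\dashrightarrow U$ has no maximal
singularities, then the map is an isomorphism.

\item \emph{The $4\delta^2$-inequality} (\cite{Pu2}, chapter 2). Suppose that
the center $Z$ of a maximal singularity has codimension at least $3$ and meets
the smooth locus of $X$. Then $\mult_Z(D_1\cdot D_2)>4\delta^2$ for general
$D_1,D_2\in\M$.

\item \emph{Log canonical (lc) pairs} (\cite{Ko}; \cite{KM}, proposition 5.20).
An effective $\QQ$-divisor on a smooth variety is lc at a point if its
multiplicity there is at most $1$. It is also lc if its restriction to a smooth
subvariety through the point is lc, and one may then add smooth divisors that
cut out the subvariety transversally (inversion of adjunction). Convex
combinations of lc divisors are lc. Under a finite crepant cover of pairs, log
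discrepancies are multiplied by ramification indices.
\end{itemize}

The Noether--Fano inequality has the following immediate consequence.

\begin{lemma}\label{NF_lem}
Let $X_1,\ldots,X_k$ be Fano varieties with a fixed identification of their
function fields. Suppose that no mobile system has a maximal singularity on a
model $X_\sigma$ on which its degree is smallest. Then every birational map to
a Mori fibration is an isomorphism on one of the $X_\sigma$.
\end{lemma}

The family of theorem \ref{main_th} is built in section \ref{constr_sec}, and
the theorem is proved in section \ref{max_sec}. Sections \ref{double_sec} and
\ref{three_sec} prove theorem \ref{dim_th} for $n\ge4$ and for $n=3$; they do
not depend on sections \ref{constr_sec} and \ref{max_sec}. Section
\ref{rem_sec} says what remains open.

\section{Construction of the family.}
\label{constr_sec}

Write the set $\{p\ge2\}$ as a disjoint union of sets $Z_j\setminus Z'_j$,
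$j=1,\ldots,s$, where $Z'_j\subset Z_j$ are closed in $T$ and $p$ has a
constant value $k_j\ge2$ on $Z_j\setminus Z_j'$. Empty pieces are allowed, so
we may assume $s\ge1$. Choose a line bundle $\mathcal L$ on $T$ and sections
$\tau_l,\alpha_{jl},\beta_{jl}$, $l=1,\ldots,e$, such that the $\tau_l$ have no
common zero, the $\alpha_{jl}$ cut out $Z_j$, and the $\beta_{jl}$ cut out
$Z'_j$. Put
$$
K_j=\tfrac12k_j(k_j+1),\qquad \kappa=\max_jK_j,\qquad \rho=16\kappa(s+1).
$$

\medskip\noindent{\bf The blocks.}
To each $j$ we attach its own block of variables; we drop the index $j$ from
the notation. The block consists of $y$ and $u$ of weight $\rho$, and of
$r_{il}$ of weight $2i\rho$ for $2\le i\le k$ and $1\le l\le e$. Trivialize
$\mathcal L$ locally and put
$$
q_1=yu,\qquad q_i=q_1^i+\sum_l\beta_lr_{il}\quad(2\le i\le k),\qquad
v=yq_2\cdots q_k .
$$
Then (\ref{basic}) holds. Consider the homogeneous polynomials
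\begin{equation}\label{list}
u,\qquad \alpha_ly,\qquad \tau_lq_1,\qquad \tau_l^{i+1}r_{il'},\qquad
\tau_l^{K}v
\end{equation}
for all $i,l,l'$. A change of trivialization multiplies
$\tau_l,\alpha_l,\beta_l$ by a unit $\lambda$. We let it act on the variables
by $y\mapsto\lambda^{-1}y$, $u\mapsto u$ and
$r_{il}\mapsto\lambda^{-i-1}r_{il}$. The polynomials (\ref{list}) are then
unchanged. Denote by $f_1,\ldots,f_m$ the polynomials (\ref{list}) of all the
blocks, and by $d_1,\ldots,d_m$ their weights.

\medskip\noindent{\bf The equation.}
Let $L$ be a common multiple of $\rho,\rho+1,d_1,\ldots,d_m$, and take any
$N\ge m+12L$. Add variables $x_1,\ldots,x_N$ of weights
$\rho_i\in\{\rho,\rho+1\}$, each of the two weights occurring at least $N/3$
times. Let $W+1$ be the sum of the weights of all the variables introduced so
far. The number of $x_i$ of weight $\rho+1$ can take more than $L$ consecutive
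values, so we can arrange that $L$ divides $W$. Put $d=2W/L\ge2$. For
$c=(c_1,\ldots,c_m)$ define
$$
\xi_i=x_i^{L/\rho_i},\qquad
\ell_i(c)=\sum_{\mu=1}^m i^{\mu}c_\mu^{L/d_\mu},\qquad
h(x,c)=\sum_{i=1}^N\bigl(\xi_i^d+\xi_i\,\ell_i(c)^{d-1}\bigr).
$$
With one more variable $w$ of weight $W$, our family is the hypersurface
\begin{equation}\label{family}
w^2=h(x,f_1,\ldots,f_m)
\end{equation}
in a weighted projective bundle over $T$. It is projective over $T$, and it is
flat because the equation is monic in $w$. Its relative dimension is $N$ plus a
constant, so every large dimension occurs.

\begin{lemma}\label{h_lem}
For every $c\in\CC^m$, the polynomial $h(\cdot,c)$ has finitely many critical
points. Its divisor in $\Aff^N$ is lc at each point $x$ with $(x,c)\ne(0,0)$.
\end{lemma}

\begin{proof}
The polynomial is a sum of non-constant polynomials in the separate variables
$x_i$, which gives the first claim. If $c=0$, the only critical point is $x=0$.

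If $c\ne0$, then $\ell_i(c)$ is a non-zero polynomial in $i$ of degree at most
$m$. So it is non-zero for at least $N-m\ge L$ indices $i$. For such $i$, the
derivative of the $i$-th summand is proportional to
$x_i^{L/\rho_i-1}(d\,\xi_i^{d-1}+\ell_i(c)^{d-1})$, and all its roots have
multiplicity less than $L$. Hence near any of its points the divisor has an
analytic equation $\sum t_i^{e_i}=0$, with $e_i\le L$ for at least $L$ indices.
Its lc threshold is $\min(1,\sum1/e_i)=1$ (\cite{Ko}, section 8).
\end{proof}

\noindent{\bf The fibers and their models.}
From now on $t\in T$ is fixed, and $h$ denotes the right side of
(\ref{family}). Let $R$ be the polynomial ring in all the variables except $w$,
and let $S=\CC[x,f_1,\ldots,f_m]\subset R$. The ring $S$ is the tensor product
of $\CC[x]$ and one ring for each block. There are three types of blocks.

\begin{itemize}
\item \emph{Type 0}: $t\notin Z$. Some $\alpha_l(t)\ne0$, and the block
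contributes its whole polynomial ring.

\item \emph{Type 1}: $t\in Z'$. Here $q_i=q_1^i$, and the block contributes
$$\CC[r,u,v,q_1]/(uv-q_1^K).$$

\item \emph{Type 2}: $t\in Z\setminus Z'$. Some $\beta_l(t)\ne0$, so we can use
$q_2,\ldots,q_k$ as variables in place of $r_{2l},\ldots,r_{kl}$. If $r'$
denotes the remaining variables $r_{il'}$, the block contributes
$$\CC[r',u,v,q_1,\ldots,q_k]/(uv-q_1\cdots q_k).$$
\end{itemize}

If $p(t)=1$, there is no block of type 2, and we put $R_1=R$. Otherwise there
is exactly one, and it has $k=p(t)$. For $1\le\sigma\le k$, let $R_\sigma$ be
obtained from $R$ by replacing the ring of this block with the polynomial ring
in
$$
r',\qquad u,\qquad y_\sigma=q_\sigma/u,\qquad q_i\quad(i\ne\sigma).
$$
The weight of $y_\sigma$ is $(2\sigma-1)\rho$. We have $R_1=R$ and
$S\subset R_\sigma$. The ring $R_\sigma[1/u]$ and the sum of the weights do not
depend on $\sigma$. So the varieties
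$$
X_\sigma=\Proj\widetilde R_\sigma,\qquad
\widetilde R_\sigma=R_\sigma[w]/(w^2-h),\qquad \sigma=1,\ldots,p(t),
$$
are birational to each other, and $X_1$ is the fiber over $t$.

\begin{lemma}\label{model_lem}
Each $X_\sigma$ is normal, and its class group is generated by the ample class
$-K_{X_\sigma}=\OO(1)$. No two of the $X_\sigma$ are isomorphic.
\end{lemma}

\begin{proof}
By lemma \ref{h_lem}, the singular locus of the hypersurface
$\Spec\widetilde R_\sigma$ has codimension at least $N\ge4$. So
$\widetilde R_\sigma$ is factorial by Grothendieck's theorem (\cite{SGA}, XI,
3.14). A non-trivial element of $\Gm$ acts non-trivially on all the $x_i$ of
weight $\rho$ or on all those of weight $\rho+1$. Thus $\Gm$ acts freely
outside a set of codimension at least $N/3$, and $\OO(1)$ generates the class
group. By adjunction, $-K_{X_\sigma}$ has degree $(W+1)+W-2W=1$.

The number $(-K_{X_\sigma})^n$ equals $2$ divided by the product of the weights
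of $R_\sigma$. This is a constant multiple of $2\sigma/(2\sigma-1)$, so it
determines $\sigma$.
\end{proof}

\section{Maximal singularities on the models.}
\label{max_sec}

Fix $\sigma$ and put $X=X_\sigma$. In the block of type 2, if there is one, we
renumber the factors so that $q_\sigma$ comes first, and we write $y$ for
$y_\sigma$. The plan is to compare $X$ with a variety $Y$ on which all divisors
of a given degree have very mild singularities.

\medskip\noindent{\bf The variety $Y$.}
The relation in a block of type 1 or 2 has the form
$uv=\theta_1\cdots\theta_J$. In type 1, $J=K$ and all $\theta_i=q_1$. In type
2, $J=k$ and $\theta_i=q_i$. This toric singularity has the usual projective
crepant resolution, glued from affine spaces $U_1,\ldots,U_J$. The coordinates
on $U_i$ are
$$
a_i=\frac{u}{\theta_1\cdots\theta_{i-1}},\qquad
b_i=\frac{v}{\theta_{i+1}\cdots\theta_J},
$$
together with $r$ in type 1, and together with $r'$ and the $q_{i'}$,
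$i'\ne i$, in type 2. One has $a_ib_i=\theta_i$ and $a_{i+1}=1/b_i$. Since
$a_1=u$ and $b_1=y$, the chart $U_1$ is the spectrum of the corresponding block
of $R_\sigma$. Its complement is the union of the divisors
$E_i=\overline{\{a_i=0\}}$, $i\ge2$. The formulas show the following.

\begin{itemize}
\item[(E1)] In type 1, $\ord_{E_i}$ is the monomial valuation of $R_\sigma$
with $\ord u=i$, $\ord y=1-i$, and order $0$ on the other variables.

\item[(E2)] In type 2, $\ord_{E_i}$ is the order along $\{u=0\}$ in the
spectrum of the ring $R_{\sigma'}$ obtained by adjoining $q_i/u$. Indeed, both
valuations are toric, and both have value $1$ on $u$ and $q_i$ and value $0$ on
the other $q_{i'}$.
\end{itemize}

Let $V\to\Spec S$ be the product of these resolutions with the remaining affine
factors. It is a smooth toric variety, proper over $\Spec S$. It contains
$\Spec R_\sigma$ as an open set, and the standard volume form of
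$\Spec R_\sigma$ extends to $V$ without zeros or poles. Put
$$
V^\circ=V\setminus\{x=f=0\},\qquad
\widehat Y=\{w^2=h\}\subset V^\circ\times\Aff^1,\qquad Y=\widehat Y/\Gm .
$$
Thus $Y$ is finite over the complete toric variety $V^\circ/\Gm$, and it
contains $X^\circ=X\setminus\{x=f=0\}$ as an open set.

As in lemma \ref{model_lem}, outside a set of codimension at least $N/3$ the
variety $\widehat Y$ is smooth and the action is free. So $Y$ is normal, and
its singular locus has codimension at least $N/3$. Locally, $Y$ is the quotient
of a slice $\{x_i=1\}$ or $\{f_\mu=1\}$ of $\widehat Y$ by a cyclic group of
order at most $L$ acting freely in codimension one. The product of the slice
with $\Gm$ is \'etale over $\widehat Y$. In particular, a divisor on $Y$ is lc
if and only if its pull-back to $\widehat Y$ is lc.

\begin{lemma}\label{mld_lem}
The pair $(V^\circ,\dv h)$ is lc, and $A_Y(F)\ge2$ for every divisor $F$
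exceptional over $Y$.
\end{lemma}

\begin{proof}
The variety $V$ is the product of $\Aff^N$ and a smooth variety. Restricting to
the fibers $\Aff^N$, we get the first claim from lemma \ref{h_lem} and
inversion of adjunction.

The second claim is clear if the center of $F$ meets the smooth locus of $Y$.
Otherwise the center has codimension at least $N/3$. Passing to a slice, we
find a divisor $\widehat F$ over $\widehat Y$ with center of the same
codimension and with $A_{\widehat Y}(\widehat F)\le L\,A_Y(F)$. Let $G$ be the
divisor over $V^\circ$ below $\widehat F$. The double cover
$\widehat Y\to(V^\circ,\frac12\dv h)$ is crepant, so
$$
L\,A_Y(F)\ge A_V(G)-\tfrac12\ord_Gh\ge\tfrac12A_V(G)\ge\tfrac N6\ge2L.
\qedhere
$$
\end{proof}

Let $g\in\widetilde R_\sigma$ be non-zero and homogeneous of degree $\delta>0$,
and let $D_g$ be its divisor on $X$. As a rational function on $\widehat Y$, it
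also defines a divisor $\Delta_g$ on $Y$, which need not be effective. The
volume form of $V$ divided by $w$ generates the canonical sheaves of both
$\Spec\widetilde R_\sigma$ and $\widehat Y$, and it has weight $1$. Let
$\omega$ be its contraction with the Euler vector field. Then
$\omega^{\otimes\delta}/g$ descends to a rational pluricanonical form, whose
divisor is $-D_g$ on $X$ and $-\Delta_g$ on $Y$. Hence for every divisor $F$
\begin{equation}\label{crepant}
A_X(F)-\tfrac1\delta\ord_FD_g=A_Y(F)-\tfrac1\delta\ord_F\Delta_g .
\end{equation}

\begin{lemma}\label{term_lem}
The variety $X$ is terminal.
\end{lemma}

\begin{proof}
Let $F$ be exceptional over $X$. If its center meets $X^\circ$, apply lemma
\ref{mld_lem}. Otherwise take for $g$ a general linear combination of the
$\xi_i$ and the $f_\mu^{L/d_\mu}$. These sections have no common zero on $Y$,
and they all vanish on $X\setminus X^\circ$. So $\ord_F\Delta_g=0<\ord_FD_g$,
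and (\ref{crepant}) gives $A_X(F)>A_Y(F)\ge1$.
\end{proof}

The next lemma is the reason for taking $\rho$ large.

\begin{lemma}\label{lct_lem}
For every $g$ as above and every divisor $F$ over $Y$, we have
$\frac1\delta\ord_F\Delta_g\le\frac12A_Y(F)$.
\end{lemma}

\begin{proof}
In a block of type 1 or 2, the variable $y$ occurs in $g$ with exponent at most
$\delta/\rho$, and $yu\in S$. All the other variables of $R_\sigma$ lie in $S$.
Multiplying $g$ by suitable powers of the variables $u$, we therefore obtain an
element $\gamma=\gamma_0+w\gamma_1$ with $\gamma_0,\gamma_1\in S$ and
$\deg\gamma\le(s+1)\delta$.

The norm $\Nm\gamma=\gamma_0^2-h\gamma_1^2$ is a non-zero element of $S$ of
weight at most $2(s+1)\delta$. The generators of $S$ listed in the description
of the three types, and the $x_i$, have weight at least $\rho$. On each affine
chart of $V$ they are monomials of ordinary degree at most $2\kappa$. So on
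each chart $\Nm\gamma$ is a polynomial of ordinary degree at most
$$
2\kappa\cdot\frac{2(s+1)\delta}{\rho}=\frac\delta4 .
$$
This bounds its multiplicity at every point, and so
$(V,\frac4\delta\dv\Nm\gamma)$ is lc. Averaging with the pair of lemma
\ref{mld_lem}, we see that
$(V^\circ,\frac12\dv h+\frac2\delta\dv\Nm\gamma)$ is lc. Hence
$(\widehat Y,\frac2\delta\dv\Nm\gamma)$ is lc. It remains to note that
$\dv g\le\dv\gamma\le\dv\Nm\gamma$ on $\widehat Y$.
\end{proof}

\begin{proposition}\label{main_prop}
Let $\M$ be a mobile system whose degree $\delta$ on $X$ is the smallest of its
degrees on $X_1,\ldots,X_{p(t)}$. Then $\M$ has no maximal singularities
on $X$.
\end{proposition}

\begin{proof}
Let $F$ be exceptional over $X$. Let $g=g_0+wg_1$, with $g_0,g_1\in R_\sigma$,
define a general member of $\M$. We must show that the right side of
(\ref{crepant}) is at least $1$. If $F$ is exceptional over $Y$, it is at least
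$\frac12A_Y(F)\ge1$ by lemmas \ref{lct_lem} and \ref{mld_lem}.

Otherwise $F$ is a component of $Y\setminus X^\circ$, and we need
$\ord_F\Delta_g\le0$. The preimage of $F$ in $\widehat Y$ lies over a divisor
$E_i$, $i\ge2$, of some block. By lemma \ref{h_lem}, $h$ is non-constant and
reduced on every fiber $\Aff^N$, so $h|_{E_i}$ is not a square. Thus the double
cover is unramified and irreducible over the generic point of $E_i$, and
$$
\epsilon:=\ord_F\Delta_g=\min(\ord_{E_i}g_0,\ord_{E_i}g_1).
$$

Suppose that the block has type 1. Since $\M$ is mobile, $u$ does not divide
$g$. So $g_0$ or $g_1$ contains a monomial without $u$, and (E1) gives
$\epsilon\le0$.

Suppose that the block has type 2 and $\epsilon>0$. We have
$\widetilde R_\sigma\subset\widetilde R_{\sigma'}[1/u]$. By (E2), the equations
of all members of $\M$ then lie in $u^\epsilon\widetilde R_{\sigma'}$. So the
degree of $\M$ on $X_{\sigma'}$ is at most $\delta-\epsilon\rho$, contrary to
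the assumption.
\end{proof}

\begin{proof}[Proof of theorem \ref{main_th}]
By lemmas \ref{model_lem} and \ref{term_lem}, the varieties
$X_1,\ldots,X_{p(t)}$ are pairwise non-isomorphic Fano varieties. By
proposition \ref{main_prop} and lemma \ref{NF_lem}, every birational map to a
Mori fibration is an isomorphism on one of them. This gives both (i) and (ii).
\end{proof}

\section{Double spaces.}
\label{double_sec}

Here we prove theorem \ref{dim_th} for $n\ge4$. We begin with the weighted
tangent cone at the singular point.

\medskip\noindent{\bf Generality conditions.}
Let $3\le k\le n-1$. Let $\phi(x_1,\ldots,x_k,v)$ have degree $2n$, where $x_i$
has weight $1$ and $v$ has weight $3$, and put
$C=\{w^2=\phi\}\subset\Aff^{k+2}$. The letter $l$ denotes a non-zero linear
form in $x$.

\begin{lemma}\label{gen_lem}
A general $\phi$ satisfies the following conditions.
\begin{itemize}
\item[(G1)] $C\setminus\{0\}$ is smooth, except along the $v$-axis when
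$n\equiv1\pmod3$.
\item[(G2)] No restriction $\phi|_{l=0}$ is a square.
\item[(G3)] Every pair $(C,\dv l)$ is lc at the smooth points of $C$.
\end{itemize}
\end{lemma}

\begin{proof}
The polynomials $\phi$ have no common zero off the $v$-axis, and none off the
origin if $3\mid n$. If $n\equiv2\pmod 3$, they include $v^jx_1$, where
$3j+1=2n$. So (G1) follows from Bertini's theorem. Among the polynomials of
degree $2n$ on $\{l=0\}$ the squares have codimension at least $n$, while $l$
varies in $\PP^{k-1}$. This gives (G2).

At a smooth point $P$ of $C$, the divisor $\dv l$ is either smooth or has the
local equation $w^2-\phi|_{l=0}$. Suppose that $x(P)\ne0$. The pairs consisting
of a point of $\PP(1^k,3)$ with $x\ne0$ and a hyperplane $\{l=0\}$ through it
depend on $2k-2$ parameters. It takes $\binom{k+1}2>2k-2$ conditions for
$\phi|_{l=0}$ to have multiplicity at least $3$ at the point. So a singular
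local equation has quadratic part of rank at least $2$, and it is lc.

If $x(P)=0$, then $\dv l$ is singular only when $n\equiv2\pmod 3$ and $l$ is
proportional to the coefficient of $v^j$. The local equation is then $w^2$
minus a general quartic form in $k-1$ variables, up to terms of higher weight.
It is lc because $\frac12+\frac{k-1}4\ge1$.
\end{proof}

\begin{lemma}\label{cone_lem}
Assume (G2) and (G3), and let $\gamma\ne0$ be a homogeneous function of degree
$m>0$ on $C$. Then $(C,\frac1m\dv\gamma)$ is lc at every smooth point $P$
of $C$.
\end{lemma}

\begin{proof}
By (G3) and convexity, we may assume that no linear form $l$ divides $\gamma$.
By (G2), the norm $\Nm\gamma\in\CC[x,v]$ then vanishes identically on no
hyperplane $\{l=0\}$. Put $\Delta=\frac1m\dv\gamma$.

If $x(P)\ne0$, we may assume $x(P)=(1,0,\ldots,0)$, and we work in the slice
$\{x_1=1\}$. If $x(P)=0$, we work in the slice $\{v=1\}$. In the base of the
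double cover consider the following smooth curve germs $\Gamma$, lying in the
respective slice:
$$
t\mapsto\bigl(x(P)+t\xi,\ v(P)+\eta_1t+\eta_2t^2+\eta_3t^3\bigr),
\qquad\text{or}\qquad t\mapsto(t\xi,1).
$$
On each of them $\Nm\gamma$ is a polynomial in $t$ of degree at most $2m$. The
curves tangent to a given hyperplane $B$ of the tangent space sweep out a dense
subset of the slice or of some $\{l=0\}$. So the preimage $\widetilde\Gamma$ in
$C$ of a general curve tangent to $B$ satisfies
\begin{equation}\label{curve_ineq}
(\Delta\cdot\widetilde\Gamma)_P\le2 .
\end{equation}

If $P$ is a ramification point, take $B$ tangent to the branch divisor. Then
$\widetilde\Gamma$ has multiplicity $2$ at $P$. Hence $\mult_P\Delta\le1$, and
we are done.

Suppose that $P$ is unramified and $\Delta$ is not lc at $P$. By
(\ref{curve_ineq}), $\mu=\mult_P\Delta\le2$. Blow up $P$ in the slice; let $G$
be the exceptional divisor and $\Delta'$ the strict transform. The restriction
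of $\Delta$ to a general smooth surface through $P$ is not lc. So the non-lc
locus of $\Delta'+(\mu-1)G$ meets a general line of $G$, and therefore contains
an irreducible hypersurface $B\subset G$. By inversion of adjunction, $B$ has
coefficient greater than $1$ in $\Delta'|_G$, which has degree $\mu\le2$. Thus
$B$ is a hyperplane. Since the pair is not lc along $B$, we have
$\mu+\mult_B\Delta'>2$. This contradicts (\ref{curve_ineq}).
\end{proof}

\noindent{\bf The two models.}
Let $X$ be the variety (\ref{double_eq}) with $\alpha=0$. Put
$$
q_1=yu,\qquad q_2=q_1+\beta x_1^2,\qquad v=yq_2,\qquad y'=q_2/u .
$$
Then $q_1=y'u-\beta x_1^2$ and $v=y'q_1$. So the equation $w^2=h(x,u,q_1,v)$
also defines a double cover $X'$ of $\PP^n_{x,y',u}$, and we get a birational
map $\psi\colon X\dashrightarrow X'$. For $\beta=0$ it is the identity. The
statements about $X$ below hold for $X'$ too, with the same proofs.

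Let $o\in X$ be the point $x=u=w=0$. Let $Y\to X$ be the weighted blow-up of
$o$ with weights $1,3,n$ for the local coordinates $x_i/y$, $v/y^3$, $w/y^n$.
Put $a=1/y$. Near the exceptional divisor $E=\{a=0\}$, the variety $Y$ is the
quotient of
\begin{equation}\label{chart}
w^2=h\bigl(x,\ a(av-\beta x_1^2),\ av-\beta x_1^2,\ v\bigr),\qquad (x,v)\ne0,
\end{equation}
by $\Gm$, which acts on $a,x_i,v,w$ with weights $-1,1,3,n$. The discrepancy of
$E$ is $(n-1)+3+n-2n-1=1$. The cone over $E$, and the cone over the analogous
divisor $E'$ of $X'$, are $\{w^2=\phi\}$ and $\{w^2=\phi'\}$, where
$$
\phi=h(x,0,-\beta x_1^2,v),\qquad \phi'=h(x,0,0,v).
$$

For $\beta=0$, both $X\setminus\{o\}$ and the hypersurface (\ref{chart}) are
smooth. This follows from Bertini's theorem, except at $x=a=0$ when $3\nmid n$.
There it follows from the presence of a monomial $v^jx_1$ or $v^jq$ in $h$. The
varieties $Y$ form a proper family, so smoothness persists for $\beta$ in a
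Zariski neighborhood of $0$. Shrinking it, we may assume that $\phi$ and
$\phi'$ satisfy (G1)--(G3). For $n\ge5$ we may assume the same for their
restrictions to a general hyperplane $\{l=0\}$.

The only singular points of $Y$ are thus the points $x=a=0$, where $Y$ is the
quotient of the smooth slice $\{v=1\}$ by $\mu_3$. By \cite{SGA}, XI, 3.14, the
variety $X$ is factorial, and its class group is generated by $-K_X=\OO(1)$.

Let $\M$ be a mobile system of degree $\delta$ on $X$, and put $m=\ord_E\M$.

\begin{lemma}\label{smooth_lem}
No maximal singularity of $\M$ has a center other than $o$. On a smooth double
cover of $\PP^n$ branched in degree $2n$, mobile systems have no maximal
singularities at all.
\end{lemma}

\begin{proof}
The cycle $D_1\cdot D_2$ has degree $2\delta^2$ with respect to the finite map
to $\PP^n$, and this bounds its multiplicities. So centers of codimension at
least $3$ are excluded.

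A center $Z$ of codimension $2$ has $\mult_Z\M>\delta$. Since $\dim Z\ge2$, it
meets the ramification divisor at a smooth point $P$ of $X$. Take a general
line through the image of $P$ in the tangent hyperplane of the branch divisor.
Its preimage has degree $2$ and is singular at $P$. No component of it lies in
a general member of $\M$, because $\M$ is mobile. Hence
$2\mult_P\M\le2\delta$, a contradiction.
\end{proof}

\begin{lemma}\label{point_lem}
The variety $X$ is terminal. If $m\le\delta$, then no maximal singularity of
$\M$ is centered at $o$.
\end{lemma}

\begin{proof}
Let $F$ be centered at $o$, and let $D$ be the strict transform on $Y$ of a
general member of $\M$. Then
$$
A_X(F)-\tfrac1\delta\ord_F\M=
A_Y(F)-\tfrac1\delta\ord_FD+\bigl(1-\tfrac m\delta\bigr)\ord_FE .
$$
So it suffices to prove, for $m\le\delta$, that
\begin{equation}\label{goal}
A_Y(F)-\tfrac1\delta\ord_FD\ge1 .
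\end{equation}
Terminality then follows by taking $\M$ free. The restriction of $D$ to the
cone $C$ over $E$ is given by a non-zero homogeneous function $\gamma$ of
degree $m$.

Suppose that the center of $F$ on $Y$ is not a singular point of $Y$. At its
general point, $Y$ and $E$ are smooth, and $(Y,E+\frac1\delta D)$ is lc by
lemma \ref{cone_lem} and inversion of adjunction. So the left side of
(\ref{goal}) is at least $\ord_FE\ge1$.

Suppose that the center is a singular point. Let $P$ be its preimage in the
slice $\{v=1\}$. Let $\widetilde F$ be a divisor over the slice lying above
$F$, with ramification index $\epsilon\in\{1,3\}$. We need the log discrepancy
of $\frac1\delta D$ along $\widetilde F$ to be at least $\epsilon$.

If $n\not\equiv1\pmod3$, then $n\ge5$. Apply lemma \ref{cone_lem} to
$C\cap\{l=0\}$ for a general $l$. By inversion of adjunction,
$\dv(al)+\frac1\delta D$ is lc at $P$. So the log discrepancy is at least
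$\ord_{\widetilde F}(al)$. This is a positive multiple of $\epsilon$, since the
function $al$ is $\mu_3$-invariant.

If $n\equiv1\pmod3$, then $\phi(x,1)$ has multiplicity at least $2$ at $x=0$.
So the preimage in $C$ of a general line $t\mapsto(t\xi,1)$ is singular at $P$.
Its intersection number with $D$ at $P$ is at most $\deg\Nm\gamma=2m$. Hence
$\mult_PD\le\delta$. The divisor $\frac1\delta D$ therefore stays lc after
adding $n-1$ general smooth hypersurfaces through $P$, and the log discrepancy
is at least $n-1\ge3$.
\end{proof}

\begin{lemma}\label{untwist_lem}
If $\beta=0$, then $m\le\delta$. If $\beta\ne0$, then $E$ is the divisor
$\{u=0\}$ of $X'$, and $\M$ has degree $2\delta-m$ on $X'$.
\end{lemma}

\begin{proof}
Let $g=g_0+wg_1$ be the equation of a general member of $\M$. As a rational
function on (\ref{chart}), it has order $m-\delta$ along $\{a=0\}$. Since
$\phi$ is not a square, this is the smaller of the orders of $g_0$ and $g_1$.

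If $\beta=0$, then $y^iu^j=a^{2j-i}v^j$. Some monomial of $g_0$ or $g_1$ has
$j=0$, because $\M$ is mobile. So $m-\delta\le0$.

If $\beta\ne0$, then $q_1$ is a unit at the generic point of $\{a=0\}$. The
formulas $u=aq_1$ and $y'=v/q_1$ identify this divisor with $\{u=0\}$ on the
cone over $X'$. The coordinate rings of $X$ and $X'$ agree after inverting $u$.
So the transform of $\M$ is given by the equations $g/u^{m-\delta}$.
\end{proof}

By these three lemmas and lemma \ref{NF_lem}, $X$ is superrigid for $\beta=0$.
For $\beta\ne0$, every birational map from $X$ to a Mori fibration is either an
isomorphism or $\psi$ followed by an isomorphism.

\begin{lemma}
For general $h$, the varieties $X$ and $X'$ are isomorphic for only finitely
many $\beta$ in our neighborhood.
\end{lemma}

\begin{proof}
Let $\beta\ne0$, and let $\chi\colon X\to X'$ be an isomorphism. The map
$\psi^{-1}\chi$ is not an isomorphism, so it is $\psi$ followed by an
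isomorphism. The only divisor extracted by $\psi$ is $E$, and the only one
extracted by $\psi^{-1}$ is $E'$. Hence $\chi$ takes $\ord_E$ to $\ord_{E'}$,
and the cones $\{w^2=\phi\}$ and $\{w^2=\phi'\}$ have isomorphic graded rings.
As $\deg w>3$, the polynomials $\phi$ and $\phi'$ then differ by a graded
automorphism of $\CC[x,v]$.

These automorphisms form a group of dimension $(n-1)^2+\dim\CC[x]_3+1$. Fix
$\beta\ne0$ and $\phi'$, and let $h$ vary. Then $\phi$ runs over
$\phi'+x_1^2\,\CC[x,v]_{2n-2}$. This space has dimension at least
$\dim\CC[x]_6+\dim\CC[x]_3+1$, which is larger. So the constructible set of
pairs $(h,\beta)$ for which $\phi$ and $\phi'$ are equivalent is nowhere dense.
\end{proof}

\begin{proof}[Proof of theorem \ref{dim_th} for $n\ge4$]
We have dealt with the fibers over $\alpha\beta=0$. Replace the coefficient
$\alpha\beta^\nu$ in (\ref{double_eq}) by an independent parameter $\lambda$.
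For $\beta=0$ and general $\lambda$ the variety is smooth, by Bertini's theorem
and the smoothness of $X$ along $\{y=0\}$. So the singular members with
$\lambda\ne0$ lie over the zeros of a polynomial $\Theta(\lambda,\beta)$ that
is not divisible by $\lambda$.

Take $\nu$ greater than the order $\nu_0$ of $\Theta(0,\beta)$ at $\beta=0$.
Then $\Theta(\alpha\beta^\nu,\beta)$ is $\beta^{\nu_0}$ times a polynomial that
does not vanish at the origin. Thus near the origin the fibers with
$\alpha\beta\ne0$ are smooth. They are superrigid by lemma \ref{smooth_lem}.
\end{proof}

\section{Threefolds.}
\label{three_sec}

Put $f_1=f$, $f_2=f+\beta f'$, $q_i=z^2+f_i$ and $\lambda=\alpha\beta^\nu$. The
threefold $X$ given by (\ref{three_eq}) is a double cover
$$
\pi\colon X\to Q=\{yu=q_1\}\subset\PP(1,1,2,2,2).
$$
The class $H=-K_X=\OO(1)$ has $H^3=1$, and $2H$ is the pull-back of the very
ample class $\OO_Q(2)$. Quasi-smooth complete intersections of this type are
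known to be rigid \cite{Ok}, but we do not use this.

For $\lambda=0$, the substitution $y'=q_2/u$ maps $X$ birationally onto
$$
X'=\{y'u=q_2,\ \ w^2=y'q_1+c\}.
$$
This threefold has the same form as $X$, with $f_1$ and $f_2$ interchanged.

\medskip\noindent{\bf Singularities.}
Let $o$ be the point at which only $y$ is non-zero. It lies on $X$ exactly when
$\lambda=0$. In that case put $y=1$ and eliminate $u$. The index one cover of
$X$ at $o$ becomes
\begin{equation}\label{cax}
w^2=z^2+f_2(x)+(\text{terms in $x,z$ of weight at least $6$}),
\end{equation}
and $\mu_2$ changes the signs of $x_0,x_1,w$. The quartic $f_2$ has distinct
roots for small $\beta$. So $o$ is a terminal point of type $cAx/2$ \cite{Re},
and (\ref{cax}) has no other singular point in a neighborhood that is
independent of $\beta$.

For $\lambda=\beta=0$, the threefold is quasi-smooth outside $o$ by Bertini's
theorem. Hence the same holds for $X$ and $X'$ when $\lambda=0$ and $\beta$ is
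near $0$. Choosing $\nu$ as at the end of section \ref{double_sec}, we make $X$
quasi-smooth for $\alpha\beta\ne0$ near the origin. The singular points other
than $o$ are then the points $x_0=x_1=w=0$. They have type $\frac12(1,1,1)$,
with orbifold coordinates $x_0,x_1,w$.

\begin{lemma}
The class group of $X$ is generated by $H$, so $X$ is a Fano variety.
\end{lemma}

\begin{proof}
An equivariant analytic change of $z$ brings (\ref{cax}) to the form
$w^2-z^2=\phi_1\phi_2\phi_3\phi_4$. Here the $\phi_i(x)$ define smooth branches
with distinct tangents, so each branch is $\mu_2$-invariant. The local class
group is torsion free and is generated by the divisors $\{w+z=\phi_i=0\}$. The
involution sends such a divisor to $\{w-z=\phi_i=0\}$, which has the opposite
class. So every invariant class is trivial.

It follows that every Weil divisor on $X$ pulls back to a Cartier divisor on
the punctured affine cone. The cone is a complete intersection of dimension
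$4$, so this divisor is principal (\cite{SGA}, XI, 3.13).
\end{proof}

Let $\M$ be a mobile system of degree $\delta$ on $X$, and let $g$ be the
equation of a general member. If $\M$ has a maximal singularity, then it has
one that is the exceptional divisor of an extremal contraction from a terminal
threefold (\cite{Co1}, proposition 2.10). We consider only these, and we use
two classification results.

\begin{itemize}
\item The only such contraction to a point $\frac12(1,1,1)$ is the blow-up with
weights $\frac12(1,1,1)$, of discrepancy $\frac12$ \cite{Km}.

\item Since $f_2$ is not a square, the only such contraction to the point $o$
is the blow-up of (\ref{cax}) with weights $\frac12(1,1,2,3)$ for
$x_0,x_1,z,w$, of discrepancy $\frac12$ (\cite{Ha}, section 8, and \cite{Kk}).
\end{itemize}

\begin{lemma}\label{three_excl}
The center of such a maximal singularity can only be $o$.
\end{lemma}

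\begin{proof}
The pencil $\langle x_0,x_1\rangle$ cuts out quadric surfaces on $Q$. For
instance, $\{x_1=0\}$ is the quadric $yu=z^2+f_1(1,0)x_0^4$ in the space
$\PP^3$ with coordinates $x_0^2,y,u,z$. Each of these quadrics is smooth, or is
a cone whose vertex has $x\ne0$. They all contain the smooth conic
$Q\cap\{x=0\}$. The preimage of a line has $H$-degree $1$.

\emph{Smooth points.} A general member of $|2H|$ through the point contains no
component of $D_1\cdot D_2$. So this cycle has multiplicity at most
$2\delta^2$ there, and the point is excluded.

\emph{Curves.} If $\mult_Z\M>\delta$ for a curve $Z$, then $H\cdot Z<1$. Hence
$H\cdot Z=\frac12$, and $\pi(Z)$ is a line. On this line the linear forms
$x_0^2,x_0x_1,x_1^2$ satisfy the equation of a smooth conic, so they are
proportional. Thus $\pi(Z)$ lies on one of our quadrics. That quadric carries a
one-parameter family of lines meeting $\pi(Z)$ at points with $x\ne0$. The
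preimage of a general one has a component $\Gamma$ that meets $Z$ at a smooth
point of $X$ and is not a base curve of $\M$. Then
$\delta\ge\M\cdot\Gamma\ge\mult_Z\M$, a contradiction.

\emph{A point $P$ of type $\frac12(1,1,1)$.} Take a line through $\pi(P)$ on a
general quadric of the pencil. Its preimage contains no base curve of $\M$. The
cone over the line is a plane with coordinates $x_0$ and $\zeta$ of weights $1$
and $2$. The preimage of this plane has an equation $w^2=x_0^2\,b(x_0,\zeta)$,
because $w$ vanishes at $P$. Putting $\zeta=1$, we get a curve of multiplicity
$2$ on the index one cover at $P$. The norm of $g$ on this curve is a non-zero
polynomial in $x_0$ of degree at most $2\delta$. So $g$ has multiplicity at
most $\delta$ on the cover. Its order along the exceptional divisor is then at
most $\delta/2$, and $P$ is excluded.
\end{proof}

\begin{lemma}\label{three_untwist}
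Let $\lambda=0$, and suppose that the exceptional divisor over $o$ is a maximal
singularity of $\M$. Then $\beta\ne0$, and the degree of $\M$ on $X'$ is less
than $\delta$.
\end{lemma}

\begin{proof}
The initial form $z^2+f_2$ of (\ref{cax}) is irreducible. So the assumption
means that, modulo (\ref{cax}), $g$ is a sum of monomials in $x_0,x_1,z,w$ of
weight greater than $\delta$, for the weights $1,1,2,3$.

If $\beta=0$, a dense part of the surface $\{u=0\}$ is swept out by the curves
$$
y=1,\quad u=0,\quad x=t\xi,\quad z=t^2\zeta,\quad w=t^3\eta,
$$
where $\zeta^2+f(\xi)=0$ and $\eta^2=c(\xi,\zeta,0)$. On each of them $g$ is a
polynomial in $t$ of degree at most $\delta$ that vanishes to order greater
than $\delta$. So $\{u=0\}$ is a fixed component of $\M$, which is impossible.

If $\beta\ne0$, consider the order along the prime divisor $\{u=0\}$ of the
cone over $X'$. The function $q_1$ does not vanish identically on it, so
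$y=q_1/u$ has order $-1$. The coordinates $x_i/y^{1/2}$, $z/y$, $w/y^{3/2}$ of
(\ref{cax}) therefore have orders at least $\frac12$, $1$, $\frac32$. Hence
$g/y^{\delta/2}$ has order greater than $\delta/2$, that is, $g$ has positive
order. The coordinate rings of $X$ and $X'$ agree after inverting $u$. So $g$
is divisible by $u$ in the ring of $X'$, and the degree drops.
\end{proof}

\begin{proof}[Proof of theorem \ref{dim_th} for $n=3$]
By lemmas \ref{three_excl}, \ref{three_untwist} and \ref{NF_lem}, the threefold
$X$ is superrigid if $\alpha\ne0$ or $\beta=0$. Otherwise the same lemmas,
applied to both $X$ and $X'$, show that these are the only Mori fibrations
birational to $X$.

It remains to distinguish them. The anticanonical ring of $X$ has a unique
relation of degree $4$ up to a scalar, namely $yu-z^2-f_1(x)$. As a function of
the variables of weight $2$, it has the single critical value $-f_1(x)$. So $X$
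determines $f_1$ up to a linear change of $x$, and likewise $X'$ determines
$f_2$. The $j$-invariant of $f+\beta f'$ is not constant. Hence $X\not\cong X'$
for all but finitely many $\beta$, and we remove the non-zero exceptions from
our neighborhood.
\end{proof}

\section{Final remarks.}
\label{rem_sec}

The dimensions produced by the proof of theorem \ref{main_th} are very large,
and we have not tried to reduce them. We do not know the largest pliability of
a small deformation of a rigid Fano variety of a given dimension, or whether it
can be infinite.

Like the examples of \cite{CG}, all the non-rigid varieties constructed here
are singular. Our results do not decide whether birational rigidity is open in
smooth families of Fano varieties.

\end{document}
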